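# A 34/27-competitive randomized algorithm for packets with agreeable deadlines and buffers of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeż [8] gave a randomized algorithm for scheduling packets with agreeable deadlines that is $4/3$-competitive against an oblivious adversary, assuming an unlimited buffer. The lower bound of Chin and Fung [4] is $5/4$. We obtain the ratio $34/27=5/4+1/108<1.2593$ under weaker assumptions: the buffer may have any size $B$, and only packets with lifespan less than $B$ have to respect the order of deadlines. With other parameters, our algorithm attains the optimal ratio $5/4$ when $B=2$, and also when no packet is lighter than $8/15$ times an earlier one. Whether $5/4$ is attainable for all agreeable sequences remains open.

## 1. Introduction

In *buffer management with bounded delay*, due to Kesselman et al. [11], weighted packets with deadlines reach a switch over time. The switch sends at most one packet per step, and it earns the weight of each packet that it sends in time. An online algorithm chooses without knowing the later arrivals.

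We allow the buffer to have any size $B\in\{1,2,\dots\}\cup\{\infty\}$. After the arrivals of a step, and before its transmission, at most $B$ packets may be stored. Any packet may be discarded, and it is then lost for good. The classical model is $B=\infty$.

### 1.1. Competitive analysis

Let $\mathcal G_A(I)$ be the total weight sent by algorithm $A$ on a finite sequence $I$. Let OPT be an optimal offline algorithm with the same buffer size. A randomized algorithm $A$ is *$\mathcal R$-competitive against an oblivious adversary* if
$$\mathcal R\cdot\mathbf E[\mathcal G_A(I)]\ge\mathcal G_{\rm OPT}(I)$$
for every $I$ fixed independently of its random bits. We use no additive constant.

### 1.2. Previous work

For arbitrary deadlines and $B=\infty$, the optimal deterministic ratio is the golden ratio $\phi$ [7, 14]. The published randomized bounds are $5/4$ from below [4] and $e/(e-1)$ from above [3]; see [6] for a recent account. On *2-bounded* sequences, in which every lifespan is at most 2, Chin et al. [3] attain $5/4$.

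Deadlines are *agreeable* if a packet released later never has an earlier deadline. This covers the 2-bounded sequences and those in which all lifespans are equal. For agreeable deadlines and $B=\infty$, Li, Sethuraman and Stein [13] gave a $\phi$-competitive deterministic algorithm. Jeż [8] (see also [10]) gave the $4/3$-competitive algorithm RG, and we know of no better published bound. RG computes an optimal schedule of the pending packets. With $e$ its earliest packet and $h$ its heaviest, RG sends $e$ with probability $w_e/w_h$ and $h$ otherwise.

For finite $B$ and arbitrary deadlines, Li [12] gave a $\phi^2$-competitive randomized algorithm, and Fung [5] gave a 2-competitive deterministic one.

### 1.3. Our contribution

Write $r_j,d_j,w_j$ for the release time, deadline and weight of packet $j$. Call a sequence *$B$-agreeable* if
$$r_i<r_j\quad\Longrightarrow\quad d_j\ge\min\{d_i,\ r_j+B\}.$$
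Agreeable sequences have this property for every $B$, and for $B=\infty$ the two notions coincide. Every sequence whose lifespans are all at least $B$ also has it, whatever the order of its deadlines.

Our main result, Theorem 3.3, is a $34/27$-competitive algorithm for $B$-agreeable sequences and every $B$. In the setting of [8], this divides the gap to the lower bound by nine. We do not close the gap in general. Theorem 3.4 closes it for $B=2$, and for a class of sequences that includes all $B$-agreeable sequences with nondecreasing weights.

The choice between an earliest and a heaviest packet comes from [13, 8], and the probability $w_e/w_h$ comes from [8]. Those analyses keep the adversary's buffer equal to the algorithm's. We instead compare both to a deterministic list, the *ledger*, which records which packets have already had a chance to be sent early. (A mark on a packet is also used, for a different purpose, in [2].) We then mix a relative of RG with a greedy rule. In the version of Theorem 3.4, the first choice between $e$ and $h$ goes to $e$ with overall probability $4w_e/(5w_h)$, a probability already used for 2-bounded sequences [3, 6].

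## 2. Preliminaries

Weights are positive, and packet $j$ can be sent in the steps $t$ with $r_j\le t<d_j$. Its lifespan is $d_j-r_j\ge1$. We process the arrivals of a step in order of nondecreasing deadlines, and we write $i\prec j$ if $i$ is processed before $j$. On a $B$-agreeable sequence,
$$d_j-r_j<B\quad\Longrightarrow\quad d_i\le d_j\ \text{ for all } i\prec j. \tag{1}$$
We write $a^+=\max\{a,0\}$.

**Definition 2.1.** The *ledger* is a list of packets in the order $\prec$, initially empty. Each entry $j$ has a *value* $q_j>0$ and is either *fresh* or *used*. In step $t$ it changes as follows.

* **Arrival of $j$.** Append $j$ as a fresh entry with $q_j=w_j$. If the length now exceeds $\min\{B,d_j-t\}$, delete one entry of minimum value.
* **Transmission.** If the ledger is empty, put $V_t=0$. Otherwise let $e$ be the first entry, let $h$ be the first entry of maximum value, and put $V_t=q_h$. If $h\ne e$, set $q_h\gets q_e$ and mark $h$ as used. In both cases delete $e$.

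The ledger depends only on the input. If $h\neq e$, then $q_e<q_h$ before the update, so the value of an entry never increases. A transmission removes one largest element from the multiset of values. This multiset therefore evolves as under the familiar greedy policy for a buffer without deadlines: keep the heaviest items that fit, and send the heaviest.

**Fact 2.2.** *After each arrival in step $t$, and at the transmission of step $t$, the ledger has at most $B$ entries, and its $k$-th entry has deadline at least $t+k$.*

*Proof.* We use induction. Before $j$ is appended, the length is at most $B$. If $d_j-t<B$, then by (1) the last entry has deadline at most $d_j$, so the length is at most $d_j-t$. Hence after the arrival the length is at most $\min\{B,d_j-t\}$. This proves the claim for $j$, and the position of an old entry does not increase. A transmission decreases every remaining position by one, as the next step requires. ∎

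**Fact 2.3.** *Let $i$ be a used entry.*

1. *Every entry that is used or precedes $i$ has value at most $w_i$.*
2. *The value $q_i$ is the weight of a packet that precedes, in $\prec$, all current entries.*

*Proof.* When $i$ first becomes used, $w_i$ is the maximum value in the ledger. From then on no value increases, and no entry is inserted before $i$. An entry that becomes used later receives the value of the first entry, which is $i$ or precedes $i$. This proves the first claim.

For the second claim, trace $q_i$ back through the assignments $q_h\gets q_e$. It originates as the weight of a fresh entry that was deleted from the front. ∎

**Lemma 2.4.** $\mathcal G_{\rm OPT}\le\sum_tV_t$.

*Proof.* Fix $\theta>0$. Call a packet *heavy* if its weight is at least $\theta$, and an entry *high* if its value is at least $\theta$. At any moment let

* $R$ be the number of past transmissions with $V_t\ge\theta$;
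* $n$ be the number of high entries;
* $S$ be the number of heavy packets that OPT has sent;
* $o$ be the number of heavy packets that have been processed and that OPT has yet to send in its schedule.

We show by induction that
$$R\ge S\qquad\text{and}\qquad R+n\ge S+o. \tag{2}$$

The arrival of a packet that is not heavy changes none of these numbers, because an entry of minimum value is then not high.

Suppose that a heavy packet $j$ arrives. If no high entry is deleted, then $n$ grows by one and $o$ by at most one. Otherwise all entries are high, and afterwards $n=\min\{B,d_j-t\}$. The packets counted by $o$ must all be stored in step $t$, so $o\le B$. If $d_j-t<B$, then by (1) they are all sent in steps $t,\dots,d_j-1$, so $o\le d_j-t$. Thus $o\le n$, and the second inequality in (2) follows from the first.

A transmission preserves both $R+n$ and $S+o$. If $n>0$, then $R$ grows by one and $S$ by at most one. If $n=0$, then $R\ge S+o$, which is at least the new value of $S$.

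This proves (2). Integrating the final inequality $R\ge S$ over $\theta>0$ gives the lemma. ∎

## 3. Algorithms and their analyses

### 3.1. The algorithms

Each algorithm below maintains the ledger and discards a packet when its entry is deleted. By Fact 2.2, it respects both the deadlines and the buffer size. It is idle when the ledger is empty. Otherwise, $e$, $h$ and their values are taken just before the ledger's transmission update.

**Algorithm FG (fresh greedy).** If $h$ is fresh, send $h$. Otherwise, if $e$ is fresh, send $e$. Otherwise send nothing.

The second algorithm has as a parameter a function $\sigma$ with $x\le\sigma(x)\le1$ for $0<x<1$. It *holds* an entry if it has not yet sent that packet. For each entry $j$ it stores a number $p_j$, initially 1, which will equal the probability of holding $j$. The updates of $p_j$ are made whatever the random outcomes are.

**Algorithm RH (randomized hedge).** There are four types of step.

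1. **$h=e$.** Send $e$ if it is held.

2. **$h\ne e$, and $h$ is fresh.** Let $x=q_e/w_h$. With probability $1-\sigma(x)$, send $h$. Otherwise send $e$ if it is held. Set $p_h\gets\sigma(x)$.

3. **$h\neq e$, $h$ is used, and $e$ is fresh.** Let $y=w_e/w_h$. If $h$ is held, send it with probability $1-y/p_h$. If $h$ is not sent in this step, send $e$. Set $p_h\gets y$.

4. **$h\ne e$, and both are used.** Let
$$\rho=\min\left\{1,\ \frac{q_h-q_e}{(1-p_e)\,p_hw_h}\right\},$$
with $\rho=1$ if $p_e=1$. If $e$ is held, send it. Otherwise, if $h$ is held, send it with probability $\rho$. Set $p_h\gets p_h\bigl(1-\rho(1-p_e)\bigr)$.

Every step uses new, independent randomness. Whenever FG or RH sends a packet, its entry is deleted or is used from then on. So both algorithms always have all fresh packets available.

**Algorithm $\mathrm{MIX}(K,\sigma)$.** Toss one coin at the start. With probability $K/(K+1)$ run RH on the whole input, and otherwise run FG.

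**Fact 3.1.** *Fix the input. At all times, the events "RH holds $j$", for $j$ in the ledger, are mutually independent and have probabilities $p_j$. Moreover, $p_jw_j\ge q_j$. If $\sigma(x)=x$ for all $x$, then $p_jw_j=q_j$.*

*Proof.* Arrivals, deletions and steps of type 1 preserve these claims. In any other step, the new indicator of holding $h$ depends only on new randomness and on the old indicators of $e$ and $h$. Since $e$ is deleted, independence is preserved. It remains to check $p_h$, keeping in mind that the new value of $h$ is $q_e$.

In type 2, $h$ is kept with probability $\sigma(x)$, and $\sigma(x)w_h\ge xw_h=q_e$. Equality holds if $\sigma(x)=x$.

In type 3, we have $yw_h=q_e<q_h\le p_hw_h$, so $1-y/p_h$ is a probability. Afterwards $h$ is held with probability $y$, and $yw_h=q_e$.

In type 4, independence shows that $h$ is sent with probability $\rho(1-p_e)p_h$. Thus the update of $p_h$ is correct, and $p_hw_h$ decreases by
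$$\delta=\min\{q_h-q_e,\ (1-p_e)p_hw_h\}. \tag{3}$$
This is at most the decrease of $q_h$.

Finally, suppose that $p_ew_e=q_e$ and $p_hw_h=q_h$ in type 4. Fact 2.3 gives $w_e\ge q_h$, so $(1-p_e)q_h\ge q_h-q_e$. Hence $\delta=q_h-q_e$, and equality is preserved. ∎

### 3.2. Analysis idea

Take $\sigma(x)=x$. In a step of type 2, RH falls short of $V_t$ by $x(1-x)w_h\le w_h/4$, which is the loss behind the ratio $4/3$ of RG. In the same step FG earns $w_h$. If RH is counted four times and FG once, then FG pays for the loss, which suggests the ratio $5/4$.

Steps of type 1 lose nothing. Neither do steps of type 4, because $e$ is heavy enough when it is held, and $h$ is available often enough when $e$ is not.

Only type 3 can create a deficit. For $K$ slightly below 4, each step of type 2 has a surplus. We keep this surplus with the entry $h$, mainly as an increased probability of holding it, and spend it in the later steps of type 3.

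### 3.3. Analysis of a single step

**Lemma 3.2.** *Let $K>0$, and let $F:[0,K]\to[0,\infty)$ be nondecreasing. Suppose that for all $0<x<1$,*
$$K\sigma(x)(1-x)\le1
\qquad\text{and}\qquad
K\bigl(1-Kx(1-\sigma(x))\bigr)\ge F\bigl(K\sigma(x)\bigr). \tag{A}$$
*Suppose also that in every step of type 3 on a given input, the numbers $u=Kp_h$ and $v=Kw_e/w_h$ satisfy*
$$v(u-v-1)+F(v)\le F(u). \tag{B}$$
*Then $(1+1/K)\,\mathbf E[\mathcal G_{\rm MIX}]\ge\mathcal G_{\rm OPT}$ on that input.*

*Proof.* For a used entry $j$, put
$$\Phi_j=\left(\frac{w_j}{K}F(Kp_j)-K(p_jw_j-q_j)\right)^+,$$
and let $\Phi$ be the sum over all used entries. Then $\Phi$ is initially zero, is never negative, and does not increase at an arrival.

Let $g$ be the expected gain of RH in step $t$, and let $f$ be the gain of FG. We show that the change of $\Phi$ at the transmission satisfies
$$\Sigma:=Kg+f-KV_t\ \ge\ \Delta\Phi. \tag{4}$$
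This is trivial for an empty ledger. Deleting $e$ cannot increase $\Phi$, so only $\Phi_h$ matters. Write $w=w_h$.

*Type 1.* Here $g=p_ew_e\ge q_e=V_t$ and $\Delta\Phi\le0$.

*Type 2.* Write $s=\sigma(x)$. We have $V_t=f=w$ and
$$g=(1-s)w+s\,p_ew_e\ge(1-s)w+sxw.$$
Therefore $\Sigma\ge w\bigl(1-Ks(1-x)\bigr)\ge0$, by the first part of (A). By the second part,
$$\Sigma+K(s-x)w\ \ge\ w\bigl(1-Kx(1-s)\bigr)\ \ge\ \frac wK F(Ks).$$
Together these inequalities say that $\Sigma$ is at least the new $\Phi_h$.

*Type 3.* Here $f=yw$ and
$$g=yw+(p_h-y)(1-y)w=p_hw-y(p_h-y)w.$$
Consequently,
$$\Sigma=K(p_hw-q_h)-\frac wK\,v(u-v-1).$$
Adding the old $\Phi_h$ and using (B), we obtain
$$\Sigma+\Phi_h\ \ge\ \frac wK\bigl(F(u)-v(u-v-1)\bigr)\ \ge\ \frac wKF(v).$$
The right-hand side is the new $\Phi_h$.

*Type 4.* Here $g=p_ew_e+\delta$, with $\delta$ as in (3). If $\delta=q_h-q_e$, then $g\ge q_h$ because $p_ew_e\ge q_e$. Otherwise
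$$g=p_ew_e+(1-p_e)p_hw\ge q_h,$$
because $w_e\ge q_h$ by Fact 2.3 and $p_hw\ge q_h$ by Fact 3.1. Thus $\Sigma\ge0$. The number $p_h$ does not increase, and $p_hw-q_h$ does not decrease. As $F$ is nondecreasing, $\Phi_h$ does not increase.

This proves (4). Summing it over all steps and applying Lemma 2.4, we get
$$(K+1)\,\mathbf E[\mathcal G_{\rm MIX}]
=K\,\mathbf E[\mathcal G_{\rm RH}]+\mathcal G_{\rm FG}
\ge K\sum_tV_t\ge K\,\mathcal G_{\rm OPT}.\qquad∎$$

### 3.4. Analysis for arbitrary weights

**Theorem 3.3.** *Let $K=27/7$ and*
$$\sigma(x)=\min\left\{1,\frac1{K(1-x)}\right\}.$$
*For every buffer size $B$, $\mathrm{MIX}(K,\sigma)$ is $34/27$-competitive against an oblivious adversary on $B$-agreeable sequences. In particular, this holds on all sequences with agreeable deadlines.*

*Proof.* Since $Kx(1-x)\le K/4<1$, we have $\sigma(x)\ge x$. We apply Lemma 3.2 with
$$F(u)=\frac{((u-1)^+)^2}{4}+\frac{((u-3)^+)^2}{12}.$$
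For $u\ge3$ this equals $(u-\frac32)^2/3+\frac14$.

*Condition (B).* We verify it for all $0\le v\le u\le K$. If $v\ge u-1$, it follows from the monotonicity of $F$. So assume $v<u-1$, which implies $u>1$ and $v<3$.

If $v\le1$, then $F(v)=0$ and $v(u-v-1)\le(u-1)^2/4\le F(u)$.

If $v>1$, the left-hand side of (B) equals
$$\left(u-\tfrac32\right)v-\tfrac34v^2+\tfrac14 .$$
Its maximum over all real $v$ is $(u-\frac32)^2/3+\frac14$, which settles the case $u\ge3$. For $u\le3$ the expression is nonincreasing on $v\ge1$. It is therefore at most $u-2\le(u-1)^2/4=F(u)$.

*Condition (A).* The first part is immediate from the definition of $\sigma$. For the second, put $u=K\sigma(x)\in(1,K]$. Then
$$1-Kx(1-\sigma(x))=u+\frac Ku-K.$$
Indeed, if $\sigma(x)<1$ then $x=1-1/u$, and if $\sigma(x)=1$ then both sides equal 1. So we need $Ku+K^2/u-K^2\ge F(u)$.

Multiply this inequality by $196u$ and substitute $z=u-2$. It becomes
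$$10-137z+560z^2-49z^3\ \ge\ \frac{49}{3}\,u\,\bigl((u-3)^+\bigr)^2. \tag{5}$$

For $z\le1$, the right-hand side is zero, and the left-hand side is at least $10-137z+511z^2$. This quadratic is positive, because $137^2=18769<20440=4\cdot10\cdot511$.

For $1\le z\le2$, the left-hand side of (5) is at least $z(462z-137)\ge325$, and the right-hand side is at most $196/3$.

Lemma 3.2 now gives the ratio $1+7/27=34/27$. ∎

### 3.5. Analysis of the optimal cases

**Theorem 3.4.** *With $K=4$ and $\sigma(x)=x$, $\mathrm{MIX}(K,\sigma)$ is $5/4$-competitive against an oblivious adversary on $B$-agreeable sequences in each of the following cases:*

1. *$B\le2$, or the sequence is 2-bounded;*
2. *$w_j\ge\frac8{15}w_i$ whenever $i\prec j$.*

For 2-bounded sequences and $B=\infty$, this is the result of Chin et al. [3].

*Proof.* We apply Lemma 3.2 with $F(u)=((u-2)^+)^2$. Condition (A) holds because $4x(1-x)\le1$ and $4\bigl(1-4x(1-x)\bigr)=(4x-2)^2$.

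In case 1 the ledger has at most two entries, by Fact 2.2. An entry that becomes used is therefore the first entry from then on. No step has type 3, so (B) is vacuous.

In case 2, consider a step of type 3. Fact 2.3 gives $w_e\ge\frac8{15}q_h$, and Fact 3.1 gives $q_h=p_hw_h$. Hence
$$v_0:=\tfrac8{15}u\ \le\ v\ \le\ u\ \le\ 4.$$
If $v\ge u-1$, then (B) follows from monotonicity. Otherwise $u>15/7>2$.

The derivative in $v$ of the left-hand side of (B) is $u-1-2v$ for $v\le2$, and $u-5$ for $v\ge2$. It is negative for $v\ge v_0$, so it suffices to consider $v=v_0$. There,
$$F(u)-v_0(u-v_0-1)=\frac{(13u-30)^2}{225}\ \ge\ \frac{((8u-30)^+)^2}{225}=F(v_0).\qquad∎$$

For $B\ge2$ the ratio in Theorem 3.4 is optimal. To show that the lower bound applies to these restricted classes, we recall the doubling construction of Chin and Fung.

**Fact 3.5** ([4]). *For $B\ge2$, no randomized algorithm has ratio below $5/4$, even on 2-bounded sequences whose weights are nondecreasing along $\prec$.*

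*Proof.* In each step $t=0,\dots,k$, release a packet of weight $2^t$ and lifespan 1, and a packet of weight $2^{t+1}$ and lifespan 2. Choose $k\in\{0,\dots,n\}$ at random so that $\Pr[k\ge t]=2^{-t}$.

An offline schedule can send every packet of lifespan 2 and also the last packet of lifespan 1. Its expected gain is $2(n+1)+\mathbf E[2^k]=\frac52n+3$.

Consider a deterministic online algorithm. Charge to step $t\le k$ its gain in that step and, if $k=t$, also its gain in step $t+1$. Given $k\ge t$, where $t<n$, the expected charge is at most
$$\max\{2^{t+1},\ 2^t+\tfrac12\cdot2^{t+1}\}=2^{t+1}.$$
For $t=n$ the charge is at most $3\cdot2^n$. So the expected gain is at most $2n+3$. Averaging over the random bits of a randomized algorithm and letting $n\to\infty$ proves the claim. ∎

## 4. Conclusion and open problems

The optimal ratio for agreeable deadlines against an oblivious adversary lies in $[\frac54,\frac{34}{27}]$ for every buffer size $B\ge2$, and it equals $5/4$ for $B=2$. We expect $5/4$ to be the answer in general, but we have not proved it.

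The remaining difficulty already appears with three packets. Release weights $4,1,8$ at time 0, with deadlines $1,2,3$. The optimum is 13, while the algorithm of Theorem 3.4 earns $10.3<\frac45\cdot13$. The loss arises in a step of type 3, where the postponed heavy packet displaces the light one. This suggests that an optimal algorithm should let its first choice between $e$ and $h$ depend on the packets that lie between them.

Fact 3.1 requires the input to be independent of the random bits. Our analysis therefore does not extend to an adaptive-online adversary, against which the published bounds for $B=\infty$ are $4/3$ from below [1] and $e/(e-1)$ from above [9].
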